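\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step~#1. #2.}\enspace\ignorespaces}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Determinant class and cohomology of coverings]
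{Determinant class, harmonic spinors,\\ and cohomology of coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The holomorphic $L^2$ torsion of a Galois covering of a compact complex
manifold is defined when the Dolbeault complex is of determinant class.
For the de Rham complex this condition is automatic if the deck group is
residually finite or amenable. We show that it is not automatic for the
Dolbeault complex. Let $L$ be any theta characteristic on any hyperelliptic
curve $X$ of genus at least two. We construct a Galois covering of $X$, with
solvable and residually finite deck group, on which the spectral density
function of $\bar\partial^*\bar\partial$ on $L$ has exact order
$|\log\lambda|^{-1/3}$ at zero. In particular, for every metric and every spin
structure on a closed surface of genus two, the Dirac operator on such a
covering is not of determinant class. We also show that the normalized
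dimensions $h^0(Y,L)/\deg(Y/X)$ need not converge when the finite coverings $Y$
converge to a Galois covering in the sense of Benjamini and Schramm.
Finally, both failures occur for the untwisted Dolbeault complex of a
compact complex threefold. On a K\"ahler manifold this is impossible.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $E$ be a Hermitian holomorphic vector bundle on a compact Hermitian
manifold $X$, and let $\widetilde X\to X$ be an unramified Galois covering with
group $\Gamma$. We keep the letter $E$ for the pullback of $E$ to any covering.
The Dolbeault Laplacian $\Box$ on $E$-valued $(0,q)$-forms on $\widetilde X$
has a spectral density function
\[
 F(\lambda)=\dim_\Gamma\operatorname{im}\mathbf 1_{[0,\lambda]}(\Box),
\]
where $\dim_\Gamma$ is the von Neumann dimension \cite{Atiyah}. Its value at
zero is denoted by $h^q_{(2)}(\widetilde X,E)$. One says that $\Box$ is of
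\emph{determinant class} if
\begin{equation}\label{eq:detclass}
 \int_0^1\frac{F(\lambda)-F(0)}{\lambda}\,d\lambda<\infty .
\end{equation}
This condition does not depend on the metrics chosen on $X$ and $E$.

Carey, Farber and Mathai \cite{CFM} constructed the holomorphic $L^2$ torsion
under the hypothesis that \eqref{eq:detclass} holds in all degrees. For the
Hodge Laplacian of a closed Riemannian manifold, the validity of
\eqref{eq:detclass} is the determinant class conjecture. It was proved for
residually finite groups by Burghelea, Friedlander and Kappeler \cite{BFK},
building on work of L\"uck \cite{Luck94}, for amenable groups by Dodziuk and
Mathai \cite{DM}, and for sofic groups by Elek and Szab\'o \cite{ES}. When $X$
is K\"ahler, these results apply to $E=\Omega_X^p$ by the K\"ahler identities.
Their proofs use the integer coefficients of a cellular cochain complex, and a
general holomorphic bundle has no such complex. Eyssidieux \cite{Eys} and
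Campana and Demailly \cite{CD} developed $L^2$ cohomology for all coherent
sheaves, and Eyssidieux remarked in his introduction that its Novikov--Shubin
invariants, which describe $F$ near zero, are poorly controlled. Is the
Dolbeault Laplacian always of determinant class when $\Gamma$ is residually
finite or amenable?

We have not found an answer in the literature. The following theorem shows
that the answer is negative, already for line bundles on curves. Recall that a
theta characteristic on a compact Riemann surface $X$ is a line bundle $L$ with
$L^2\simeq K_X$.

\begin{maintheorem}\label{thm:A}
Let $X$ be a hyperelliptic Riemann surface of genus $g\ge2$. There is an
unramified Galois covering $\widetilde X\to X$, whose group $\Gamma$ is
residually finite and has a metabelian subgroup of index two, with the
following property. For every theta characteristic $L$ and all smooth metrics
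on $X$ and $L$, the spectral density function of $\Box=\db^*\db$ on sections of
$L$ satisfies
\begin{equation}\label{eq:main}
 c\,|\log\lambda|^{-1/3}\le F(\lambda)\le C\,|\log\lambda|^{-1/3}
\end{equation}
for some $c,C>0$ and all sufficiently small $\lambda>0$. In particular,
$F(0)=0$ and $\Box$ is not of determinant class.
\end{maintheorem}

Theta characteristics correspond to spin structures, and for the induced metric
on $L$ the operator $2\Box$ is the square of the Dirac operator on positive
spinors \cite{Hitchin}. Every Riemann surface of genus two is hyperelliptic.
Thus Theorem~\ref{thm:A} applies to the Dirac operator of every metric and every
spin structure in genus two. The divergence can also be seen on finite
coverings. Along a tower of Galois coverings converging to $\widetilde X$, the
logarithm of the regularized determinant in degree $d$ is at most $-c\,d\log d$
(Proposition~\ref{prop:det}).

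For a matrix over the integral group ring of a residually finite group,
L\"uck's argument gives $F(\lambda)-F(0)=O(|\log\lambda|^{-1})$ \cite{Luck94}.
Grabowski \cite{Grabowski} showed that the exponent in bounds of this kind
cannot be improved, and Kotowski and Vir\'ag \cite{KV} obtained the order
$|\log\lambda|^{-2}$ on lamplighter groups from random Schr\"odinger operators.
Those operators are of determinant class. One can destroy determinant class by
subtracting from an operator with dense point spectrum, such as that of
Grigorchuk and \.Zuk \cite{GZ}, a constant that is extremely well approximated
by its eigenvalues. In Theorem~\ref{thm:A} no parameter is adjusted.

We next consider the approximation of $h^q_{(2)}$ by finite coverings. A
sequence of finite unramified coverings $Y_n\to X$ \emph{converges in the sense
of Benjamini and Schramm} to a Galois covering $\widehat X\to X$ if, for each
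$\gamma\in\pi_1(X)$, the proportion of the sheets of $Y_n$ fixed by $\gamma$
tends to $1$ when $\gamma\in\pi_1(\widehat X)$ and to $0$ otherwise. The Betti
numbers of $Y_n$, divided by the degree, then tend to the $L^2$ Betti numbers
of $\widehat X$. This is L\"uck's approximation theorem \cite{Luck94}, in the
generality given by \cite{Farber,ES,Elek}. For holomorphic bundles, convergence
of heat kernels gives only
\[
 \limsup_{n\to\infty}\frac{h^q(Y_n,E)}{\deg(Y_n/X)}\le h^q_{(2)}(\widehat X,E).
\]
If $X$ is K\"ahler and $E=\Omega^p_X$, the Hodge decomposition turns these
inequalities into limit formulas. The case $E=K_X$ underlies Kazhdan's theorem
on Bergman kernels in towers, for which see \cite{YY}. For other bundles the
limit formula is false.

\begin{maintheorem}\label{thm:B}
Let $X$ and $L$ be as in Theorem~\ref{thm:A}. There is an unramified Galois
covering $\widehat X\to X$ with virtually cyclic group and
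$h^0_{(2)}(\widehat X,L)>0$ such that the following holds. For every
$x\in[1/2,1]$, some sequence of connected finite unramified coverings $Y_n\to X$
converges to $\widehat X$ in the sense of Benjamini and Schramm and satisfies
\[
 \lim_{n\to\infty}\frac{h^0(Y_n,L)}{\deg(Y_n/X)}=x\,h^0_{(2)}(\widehat X,L).
\]
\end{maintheorem}

The coverings $Y_n$ in this theorem are not required to be Galois or nested.
We do not decide whether the limit formula holds for all holomorphic bundles
along towers of Galois coverings. Neither $\widetilde X$ nor $\widehat X$ is
the universal covering of $X$.

The last theorem shows that the K\"ahler hypothesis cannot be removed from
either of the positive results for $\Omega_X^p$.

\begin{maintheorem}\label{thm:C}
There is a compact complex threefold $V$ with the following two properties.
\begin{enumerate}
\item On a Galois covering of $V$ with solvable and residually finite group,
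the Dolbeault Laplacian on $(3,0)$-forms is not of determinant class.
\item Some sequence of connected finite unramified coverings $V_n\to V$
converges to a Galois covering in the sense of Benjamini and Schramm, but
$h^{3,0}(V_n)/\deg(V_n/V)$ has no limit.
\end{enumerate}
\end{maintheorem}

\subsection*{Outline of the proofs}

An unramified double covering of $X$ is a branched double covering of an
elliptic curve $T$. We unwind $T$ to $\C^*$ and take the maximal abelian
covering of exponent two that is branched over the lifted branch points. As in
the spectral theory of lamplighter groups \cite{DS}, we decompose the sections
under the characters of this abelian group. Each character gives a line bundle
with a singular metric. Its curvature has mass $\xi_j$ in the $j$-th
fundamental annulus, and for a random character the $\xi_j$ are independent
with mean zero.

In a suitable frame the metric is described by a radial weight whose slope is
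the random walk with steps $\xi_j$ (Lemma~\ref{lem:frame}). Over $\ell$ annuli,
the slope varies by about $\ell^{1/2}$, and the weight departs from a linear
function by about $\ell^{3/2}$. With positive probability, about $\ell^{1/2}$
Laurent monomials are therefore smaller by a factor $\exp(-c\ell^{3/2})$ at the
two ends than in the middle. Cutting them off gives eigenvalues below
$\exp(-c\ell^{3/2})$ with density $\ell^{-1/2}$ (Proposition~\ref{prop:lower}).
These sections are localized Aharonov--Casher zero modes \cite{AC}. Such modes
were used by Elton \cite{Elton} to count small eigenvalues of Pauli operators.
See also \cite{BER} for magnetic fields of mean zero.

For the upper bound we impose the vanishing of finitely many Laurent
coefficients, so that the remaining ones contract from one annulus to the next
(Proposition~\ref{prop:upper}). This is a quantitative form of the argument of
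Cartan and Serre \cite{CS}. Compare \cite[\S4]{Qin}, where truncated Taylor
series bound the dimension of a space of harmonic forms.

For Theorem~\ref{thm:B}, we change a periodic covering over only two annuli.
For half of the characters, this reverses the sign of $\xi_j$ on all the annuli
between them. The local limit stays the same, but the degrees of the line
bundles change. Theorem~\ref{thm:C} follows by realizing the pullback of $L$ as
the canonical bundle of a family of tori of Blanchard's type \cite{Blanchard}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

From now on, $X$ is a hyperelliptic Riemann surface of genus $g\ge2$ with
hyperelliptic involution $\iota$, and $L$ is a theta characteristic. Put
$m=g-1=\deg L$. The letters $c,C$ denote positive constants that depend only on
$X$, $L$ and the choices fixed in this section. They may change from line to
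line.

By the min--max principle, a change of the metrics on $X$ and $L$ replaces
$F(\lambda)$ by a function lying between $F(\lambda/C)$ and $F(C\lambda)$; see
\cite[Chapter~2]{LuckBook}. The same holds, with the same constant, for the
eigenvalue counting functions of all finite coverings. We may therefore choose
convenient metrics.

The bundle $L\otimes\iota^*L$ is the pullback of $\OO_{\PP^1}(g-1)$, which is
$K_X$. Hence $\iota^*L\simeq L$, and we fix a lift of $\iota$ to an involution
of $L$. We choose $\iota$-invariant metrics on $X$ and $L$, the latter flat near
the Weierstrass points. Its Chern form is then the pullback of a smooth form on
$\PP^1$ with integral $m/2$.

\subsection{The coverings}\label{sec:coverings}

Choose four of the $2g+2$ branch points of $X\to\PP^1$, and let $T\to\PP^1$ be
the double covering branched over them. Let $B\subset T$ be the preimage of the
other $2g-2$ branch points, so that $|B|=4m$. The normalization $X'$ of
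$X\times_{\PP^1}T$ is connected. The map $X'\to X$ is unramified, and $X'\to T$
is a double covering branched exactly over $B$.

Write $T=\C^*/Q^{\Z}$ with $a=\log|Q|>0$. We use the coordinate $w$ on $\C^*$
and put $t=\log|w|$. After rescaling $w$, we may assume that no point of the
preimage of $B$ lies on one of the circles $E_j=\{t=ja\}$, $j\in\Z$. Each
annulus
\[
 A_j=\{ja\le t\le(j+1)a\}
\]
then contains $4m$ such points in its interior.

For $n\ge1$ put $T_n=\C^*/Q^{n\Z}$, and put $T_\infty=\C^*$. For
$1\le n\le\infty$, let $B_n\subset T_n$ be the preimage of $B$ and set
\[
 M_n=H_1(T_n\setminus B_n,\Z/2).
\]
Let $\gamma_b\in M_n$ be the class of a small loop around $b\in B_n$. For finite
$n$, the group $M_n$ has order $2^{4mn+1}$, and the only linear relation among
$E_0$ and the $\gamma_b$ is $\sum_b\gamma_b=0$. The double covering $X'\to T$
defines a character $\delta$ of each $M_n$, and $\delta(\gamma_b)=-1$ for all
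$b$.

Let $X_n\to T_n$ be the branched Galois covering with group $M_n$. It has
ramification index two over each point of $B_n$, and the character $\delta$
gives a map $X_n\to X'$. Hence $X_n\to X$ is unramified. The map $T_n\to\PP^1$
is Galois with dihedral group, and $X_n$ is defined by a characteristic subgroup
of $\pi_1(T_n\setminus B_n)$. Thus $X_n$ is Galois over $\PP^1$, and therefore
over $X$. For finite $n$ its degree over $X$ is
\begin{equation}\label{eq:degree}
 d_n=n|M_n|=n\,2^{4mn+1}.
\end{equation}

We take $\widetilde X=X_\infty$. The deck group of $\widetilde X\to T$ is an
extension of $\Z$ by $M_\infty$. So the deck group of $\widetilde X\to X'$ is a
metabelian subgroup of index two in $\Gamma$. The coverings $X_n$ with $n$ a
power of two form a tower. A loop in $T\setminus B$ that lifts to a closed loop
in all of them lifts to a closed loop in $\C^*\setminus B_\infty$. This lift
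lies in a bounded annulus, whose homology, with the points of $B_\infty$
removed, injects into $M_n$ for large $n$. Its class in $M_\infty$ is therefore
zero. Thus the fundamental groups in the tower have intersection
$\pi_1(\widetilde X)$, and $\Gamma$ is residually finite.

Let $\Box_n$ be the operator $\db^*\db$ on sections of $L$ over $X_n$, and put
\[
 F_n(\lambda)=d_n^{-1}\#\{\text{eigenvalues of $\Box_n$ in }[0,\lambda]\},
\]
with multiplicities. Balls of any fixed radius in $\widetilde X$ embed in $X_n$
far enough along the tower. The normalized heat traces therefore converge, and
the usual argument for towers \cite{Donnelly} gives
\begin{equation}\label{eq:weak}
 \lim_{i\to\infty}F_{2^i}(\lambda)=F(\lambda)
 \quad\text{at every continuity point $\lambda$ of $F$.}
\end{equation}

\subsection{Reduction to line bundles on elliptic curves}\label{sec:characters}

Let $n$ be finite. The action of $M_n$ on $X_n$ covers the action of
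$\{1,\iota\}$ on $X$. It therefore lifts to $L$, preserves the metrics, and
commutes with $\Box_n$. For a character $\omega:M_n\to\{\pm1\}$, let
$\cE_\omega$ be the space of smooth sections $s$ of $L$ over $X_n$ with
$\gamma s=\omega(\gamma)s$ for all $\gamma\in M_n$. Let $N_\omega(\lambda)$
count the eigenvalues of $\Box_n$ on $\cE_\omega$ in $[0,\lambda]$. We choose
$\omega$ uniformly at random and write $\EE$ for the expectation. By
\eqref{eq:degree},
\begin{equation}\label{eq:average}
 F_n(\lambda)=\frac1n\,\EE\,N_\omega(\lambda).
\end{equation}

For $s\in\cE_\omega$, the functions $|s|$ and $|\db s|$ descend to $T_n$. We
divide integrals over $X_n$ by $|M_n|$, so that $\|s\|^2$ and $\|\db s\|^2$
become integrals over $T_n$. The metric in these integrals is pulled back from
$T$ and is smooth outside $B_n$. The integral $\|\db s\|^2$ is conformally
invariant, so it can also be computed with the flat metric $|dw/w|^2$.

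Let $\sigma_b=\pm1$ be the sign by which $\gamma_b$ acts on the fiber of $L$ at
a point over $b$. It is the sign of $\iota$ at the corresponding Weierstrass
point. Define $\eps_b\in\{0,1\}$ by
\[
 (-1)^{\eps_b}=\sigma_b\,\omega(\gamma_b).
\]
Near a point over $b$, choose a coordinate $\zeta$ with $\zeta^2=w-b$ and a
holomorphic frame $e_0$ of $L$ with $|e_0|=1$. Such a frame is unique up to a
constant factor, so $\gamma_be_0=\sigma_be_0$. The elements of $\cE_\omega$
have the local form
\begin{equation}\label{eq:parity}
 s=s_0(\zeta)e_0,\qquad s_0(-\zeta)=(-1)^{\eps_b}s_0(\zeta).
\end{equation}
The holomorphic sections that transform by $\omega$ form a line bundle
$L_\omega$ on $T_n$. Near $b$ it is generated by $\zeta^{\eps_b}e_0$, whose norm
is $|w-b|^{\eps_b/2}$.

The Chern form of $L$ descends to a smooth form $\mu$ on $T$, with integral $m$.
By the Poincar\'e--Lelong formula, every local holomorphic frame $e$ of
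$L_\omega$ satisfies
\begin{equation}\label{eq:curvature}
 \frac i\pi\,\partial\db\log|e|=\nu,\qquad
 \nu=\frac12\sum_b\eps_b[b]-\mu ,
\end{equation}
where $[b]$ is the unit mass at $b$. We lift $\nu$ to $\C^*$ and put
\begin{equation}\label{eq:xi}
 \xi_j=\nu(A_j)=\frac12\sum_{b\in B_\infty\cap A_j}\Bigl(\eps_b-\frac12\Bigr).
\end{equation}
Any proper subfamily of the $\gamma_b$ is linearly independent in $M_n$.
Consequently, any $n-1$ consecutive variables $\xi_j$ are independent and
identically distributed. They are bounded by $m$, with mean zero and variance
$m/4$.

Applying \eqref{eq:curvature} to a meromorphic section gives the first of the
formulas
\begin{equation}\label{eq:RR}
 \deg L_\omega=-\sum_{j=0}^{n-1}\xi_j,\qquad
 0\le h^0(T_n,L_\omega)-(\deg L_\omega)^+\le1 .
\end{equation}
The second is the Riemann--Roch theorem on an elliptic curve, with
$y^+=\max\{y,0\}$. In particular,
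\begin{equation}\label{eq:kernel}
 F_n(0)\le Cn^{-1/2}.
\end{equation}

\section{A frame with a radial weight}\label{sec:frame}

The following lemma reduces the metric on $L_\omega$ to a function of one
variable. Let $\rho(w)$ be the distance from $w$ to $B_\infty$ in the flat
metric. This is a bounded function on $\C^*$.

\begin{lemma}[Radial weight]\label{lem:frame}
The pullback of $L_\omega$ to $\C^*$ has a holomorphic frame $e$ such that
\begin{equation}\label{eq:frame}
 c\,\rho(w)^{1/2}\exp\phi(t)\le|e(w)|\le C\exp\phi(t).
\end{equation}
Here $\phi:\R\to\R$ is locally Lipschitz, and there are real numbers $S_j$ with
\begin{equation}\label{eq:slope}
 S_{j+1}-S_j=\xi_j,\qquad
 |\phi'(t)-S_j|\le C_0\quad\text{for almost all $t$ with }|t-ja|\le a .
\end{equation}
The constants $c,C,C_0$ are independent of $n$ and $\omega$.
\end{lemma}

\begin{proof}
Put $G(w,z)=\log|1-w/z|-\log^+|w/z|$ and $d=\bigl|\log|w/z|\bigr|$. For $d\ge1$
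we have $|G|\le C\exp(-d)$. For $d\le1$, the function $G$ differs by a bounded
amount from the logarithm of the flat distance between $w$ and $z$. The points
of $B_\infty$ are uniformly separated, and $\mu$ has bounded density. Hence the
potential $v(w)=\int_{\C^*}G(w,z)\,d\nu(z)$ converges off $B_\infty$, and
\[
 \tfrac12\log\rho-C\le v\le C .
\]
We have $\frac i\pi\partial\db v=\nu-\bar\nu$, where $\bar\nu$ is the average of
$\nu$ under rotations.

Choose $\phi$ so that $\phi''$ is the image of $\nu$ under $w\mapsto t$. Then
$\frac i\pi\partial\db\,\phi(t)=\bar\nu$. Every holomorphic line bundle on
$\C^*$ has a frame $e_1$. By \eqref{eq:curvature}, the function
$\log|e_1|-v-\phi(t)$ is harmonic on $\C^*$. It can therefore be written as
$\operatorname{Re}h+c_1t$, with $h$ holomorphic and $c_1\in\R$. Put
$e=\exp(-h)e_1$, and replace $\phi$ by $\phi+c_1t$. Then $\log|e|=v+\phi(t)$,
which gives \eqref{eq:frame}.

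The measure $\phi''$ has no atom at $ja$, so we may set $S_j=\phi'(ja)$. It has
mass $\xi_j$ and uniformly bounded total variation on $[ja,(j+1)a]$. This proves
\eqref{eq:slope}.
\end{proof}

For $k\in\Z$, we put
\[
 \psi_k(t)=\phi(t)+kt .
\]
Thus $|w^ke|\le C\exp\psi_k(t)$ everywhere. The reverse inequality holds, with
another constant, on collars of a fixed width about the circles $E_j$.

\section{Construction of small eigenvalues}\label{sec:lower}

\begin{proposition}\label{prop:lower}
There are $c>0$ and $\ell_0$ such that, for all integers $\ell,n$ with
$\ell_0\le\ell<n/2$,
\[
 F_n\bigl(\exp(-a\ell^{3/2})\bigr)\ge c\,\ell^{-1/2}.
\]
\end{proposition}

\begin{proof}
We work first on the block $A_0\cup\dots\cup A_{2\ell-1}$, which embeds in
$T_n$.

\step{1}{Compare the two mean slopes}
Put
\[
 U_1=\frac{\phi(\ell a)-\phi(0)}{\ell a},\qquad
 U_2=\frac{\phi(2\ell a)-\phi(\ell a)}{\ell a}.
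\]
By \eqref{eq:slope},
\[
 U_1-U_2=\frac1\ell\sum_{j=0}^{\ell-1}(S_j-S_{j+\ell})+O(1)
 =-\sum_{i=0}^{2\ell-2}\frac{\min\{i+1,\,2\ell-1-i\}}{\ell}\,\xi_i+O(1).
\]
The coefficients in the last sum are at most one, and the sum of their squares
is asymptotic to $2\ell/3$. By the central limit theorem, this sum divided by
$\sqrt\ell$ converges in law to a centered Gaussian of variance $m/6$. Its law
does not depend on $n$. Call the block \emph{good} if $U_1-U_2\ge4\sqrt\ell$.
For large $\ell$, the probability of this event is at least a constant $c>0$.

\step{2}{Choose the monomials}
Suppose that the block is good, and let $\mathcal K$ be the set of integers in
\[
 [-U_1+\sqrt\ell,\,-U_2-\sqrt\ell].
\]
It has at least $\sqrt\ell$ elements. For $k\in\mathcal K$ we have
\begin{equation}\label{eq:peak}
 \psi_k(\ell a)-\psi_k(0)\ge a\ell^{3/2},\qquad
 \psi_k(\ell a)-\psi_k(2\ell a)\ge a\ell^{3/2}.
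\end{equation}
The oscillation of $\phi'$ on $[0,2\ell a]$ is at most $C\ell$, and $-k$ lies
between two averages of $\phi'$. Hence $|\psi_k'|\le C\ell$ on this interval.

\step{3}{Cut off at the ends}
Take a smooth function $\chi$ with compact support in $(0,2\ell a)$, equal to
one on $[a,(2\ell-1)a]$, and with $|\chi'|\le C$. For $z\in\C^{\mathcal K}$, the
formula
\[
 s=\chi(t)\sum_{k\in\mathcal K}z_k\exp\bigl(-\psi_k(\ell a)\bigr)\,w^ke
\]
defines an element of $\cE_\omega$ supported over the block. The form $\db s$
is supported over the first and last annuli. We apply the upper bound in
\eqref{eq:frame}, and then use the orthogonality of the monomials on each
circle. Step~2 gives
\[
 \|\db s\|^2\le\exp(-2a\ell^{3/2}+C\ell)\,|z|^2 .
\]
On the collar about $E_\ell$, the lower bound in \eqref{eq:frame} and the same
orthogonality give
\[
 \|s\|^2\ge\exp(-C\ell)\,|z|^2 .
\]
For large $\ell$, we have obtained a space of dimension at least $\sqrt\ell$ on
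which $\|\db s\|^2\le\exp(-a\ell^{3/2})\|s\|^2$.

\step{4}{Sum over the blocks}
The curve $T_n$ contains $\lfloor n/(2\ell)\rfloor\ge n/(4\ell)$ blocks with
disjoint interiors, and the preceding steps apply to each of them. Sections from
different blocks have disjoint supports. By the min--max principle,
$N_\omega(\exp(-a\ell^{3/2}))$ is at least $\sqrt\ell$ times the number of good
blocks. Taking expectations in \eqref{eq:average} completes the proof.
\end{proof}

\section{Laurent coefficients and the upper bound}\label{sec:upper}

\subsection{Estimates on one annulus}

Let $s\in\cE_\omega$. On $\C^*\setminus B_\infty$ write $s=fe$, where $e$ is the
frame of Lemma~\ref{lem:frame}. For $j,k\in\Z$ define
\[
 f_k(j)=\frac1{2\pi i}\int_{E_j}f\,w^{-k}\,\frac{dw}{w},\qquad
 u_k(j)=|f_k(j)|\exp\psi_k(ja).
\]
By Parseval's identity and \eqref{eq:frame},
\begin{equation}\label{eq:parseval}
 c\int_{E_j}|s|^2\le\beta_j:=\sum_ku_k(j)^2\le C\int_{E_j}|s|^2 .
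\end{equation}
Let $\psi^-_{k,j}$ be the minimum of $\psi_k$ on $[ja,(j+1)a]$, and put
\[
 \Delta_k(j)=|f_k(j+1)-f_k(j)|\exp\psi^-_{k,j}.
\]

\begin{lemma}\label{lem:annulus}
Uniformly in $n$, $\omega$, $j$ and $s$,
\begin{align}
 \sum_k\Delta_k(j)^2&\le C\|\db s\|_{A_j}^2,\label{eq:bessel}\\
 \|s\|_{A_j}^2&\le C\bigl(\|\db s\|_{A_j}^2+\beta_j+\beta_{j+1}\bigr).
 \label{eq:interior}
\end{align}
\end{lemma}

\begin{proof}
Both estimates are proved by duality.

\step{1}{Bound the increments}
By \eqref{eq:parity}, the function $f$ is bounded near each point of $B_\infty$,
since a smooth odd function of $\zeta$ is $O(|\zeta|)$. Small circles around
these points therefore contribute nothing to Stokes' formula. For a finitely
supported sequence $(z_k)$ with $\sum|z_k|^2\le1$, put
$H=\sum_kz_k\exp(\psi_{k,j}^-)\,w^{-k}$. We obtain
\[
 \Bigl|\sum_kz_k\exp(\psi^-_{k,j})\bigl(f_k(j+1)-f_k(j)\bigr)\Bigr|
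 =\frac1{2\pi}\Bigl|\int_{A_j}H\,\db f\wedge\frac{dw}w\Bigr|
 \le C\|\db s\|_{A_j}\Bigl(\int_{A_j}\frac{|H|^2}{|e|^2}\Bigr)^{1/2},
\]
where the last integral uses the flat area. It remains to bound this integral.
By \eqref{eq:frame}, its integrand is at most $C\rho^{-1}|H|^2\exp(-2\phi)$.

The mean of $|H|^2\exp(-2\phi)$ on a circle $\{t=\text{const}\}\subset A_j$ is
\[
 \sum_k|z_k|^2\exp\bigl(2\psi^-_{k,j}-2\psi_k(t)\bigr)\le1 .
\]
This bounds the integral away from $B_\infty$. By \eqref{eq:slope}, the function
$|H|\exp(-\phi)$ is uniformly comparable on $A_j$ to the modulus of a constant
multiple of the holomorphic function $w^{-\lfloor S_j\rfloor}H$. The points of
$B_\infty\cap A_j$ have a fixed positive distance from $\partial A_j$. The
submean inequality therefore gives $|H|\exp(-\phi)\le C$ on fixed discs about
them. Since $\rho^{-1}$ is integrable on $A_j$, this proves \eqref{eq:bessel}.

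\step{2}{Bound the interior norm}
Let $W$ be a connected component of $X_n\times_{T_n}A_j$. It is a compact
Riemann surface with smooth nonempty boundary. Its group over $A_j$ is a
quotient of $H_1(A_j\setminus B_\infty,\Z/2)$. Hence only finitely many pairs
$(W,L)$ occur, up to isomorphisms that preserve the metrics.

A holomorphic section vanishing on $\partial W$ is zero. So the Dirichlet
problem $\db^*\db v=s$, $v|_{\partial W}=0$, has a unique solution, and
$\|v\|_{H^2(W)}\le C\|s\|_W$. Integration by parts and the trace theorem give
\[
 \|s\|_W^2\le\|\db s\|_W\|\db v\|_W+C\|s\|_{\partial W}\|\db v\|_{\partial W}
 \le C\bigl(\|\db s\|_W+\|s\|_{\partial W}\bigr)\|s\|_W .
\]
Together with \eqref{eq:parseval}, this proves \eqref{eq:interior}.
\end{proof}

\subsection{Counting the linear conditions}

\begin{proposition}\label{prop:upper}
There is a constant $C$ such that, for all integers $1\le\ell<n$,
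\[
 F_n\bigl(\exp(-C\ell^{3/2})\bigr)\le C\ell^{-1/2}.
\]
\end{proposition}

\begin{proof}
For each $\omega$, we shall impose finitely many linear conditions on
$s\in\cE_\omega$ under which $\db s$ controls $s$. Let $\kappa\ge1$ be a
constant to be chosen. For $0\le j<n$, call the pair $(k,j)$ \emph{steep} if
$|k+S_j|\ge\kappa+C_0$.

\step{1}{Estimate the steep coefficients}
If $k+S_j\ge\kappa+C_0$, then $\psi_k'\ge\kappa$ on $[ja,(j+1)a]$. Its minimum
there is attained at $ja$, and
\[
 u_k(j)\le\exp(-\kappa a)\,u_k(j+1)+\Delta_k(j).
\]
If $k+S_j\le-\kappa-C_0$, the same argument on $[(j-1)a,ja]$ gives
\[
 u_k(j)\le\exp(-\kappa a)\,u_k(j-1)+\Delta_k(j-1).
\]
The integrals in \eqref{eq:parseval} have period $n$ in $j$, so
$\beta_n\le C\beta_0$ and $\beta_{-1}\le C\beta_{n-1}$. We square the two
inequalities, sum, and apply \eqref{eq:bessel}. For a sufficiently large
$\kappa$, which we now fix independently of $n,\ell,\omega$, we get
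\begin{equation}\label{eq:steep}
 \sum_{(k,j)\text{ steep}}u_k(j)^2
 \le\frac12\sum_{j=0}^{n-1}\beta_j+C\|\db s\|^2 .
\end{equation}

\step{2}{Impose conditions on the other coefficients}
Divide $\{0,\dots,n-1\}$ into at most $2n/\ell$ intervals $I$, each with at most
$\ell$ elements, independently of $\omega$. For any interval $J$ of integers,
write $j_J$ for its least element. Put
\[
 D_I=1+\max_{j\in I}|S_j-S_{j_I}|,\qquad
 \mathcal K_I=\{k\in\Z:|k+S_{j_I}|\le D_I+\kappa+C_0\}.
\]
If $j\in I$ and $(k,j)$ is not steep, then $k\in\mathcal K_I$. For
$k\in\mathcal K_I$ we have $|\psi'_k|\le CD_I$ on every interval $[ja,(j+1)a]$
with $j\in I$.

Subdivide $I$ into at most $1+D_I\ell^{-1/2}$ intervals $J$, each with at most
$\lceil\ell^{3/2}/D_I\rceil$ elements. We impose the conditions
\begin{equation}\label{eq:conditions}
 f_k(j_J)=0\qquad(J\subset I,\ k\in\mathcal K_I).
\end{equation}
For $j\in J$ and $k\in\mathcal K_I$, the oscillation of $\psi_k$ on $[j_Ja,ja]$
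is at most $C\ell^{3/2}$. Summing the increments of $f_k$ from $j_J$ to $j$
gives
\[
 u_k(j)\le\exp(C\ell^{3/2})\sum_{i\in J}\Delta_k(i).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:bessel}, the sum of $u_k(j)^2$
over the pairs that are not steep is at most
$C\ell^2\exp(C\ell^{3/2})\|\db s\|^2$. We add this to \eqref{eq:steep}, absorb
the term $\frac12\sum\beta_j$, and apply \eqref{eq:interior}. It follows that
every $s\in\cE_\omega$ satisfying \eqref{eq:conditions} obeys
\[
 \|s\|^2\le\exp(C_1\ell^{3/2})\,\|\db s\|^2
\]
for a constant $C_1$. Hence, for $\lambda<\exp(-C_1\ell^{3/2})$, the number
$N_\omega(\lambda)$ is at most the number of conditions in
\eqref{eq:conditions}.

\step{3}{Take the expectation}
The interval $I$ contributes at most $CD_I(1+D_I\ell^{-1/2})$ conditions. The
differences $S_j-S_{j_I}$ are the partial sums of fewer than $\ell$ independent
centered variables of variance $m/4$. Doob's maximal inequality gives
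$\EE D_I^2\le C\ell$. Each $I$ therefore contributes at most $C\sqrt\ell$
conditions on average. There are at most $2n/\ell$ intervals, so
\eqref{eq:average} proves the proposition.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:A}}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The covering and its group were described in Section~\ref{sec:coverings}, and
they do not depend on $L$. Given a large $R$, apply Proposition~\ref{prop:lower}
with the least $\ell$ such that $a\ell^{3/2}\ge R$. Apply
Proposition~\ref{prop:upper} with the greatest $\ell$ such that
$C\ell^{3/2}\le R$. We obtain constants $R_0,\eta>0$ for which
\begin{equation}\label{eq:finite}
 cR^{-1/3}\le F_n(\exp(-R))\le CR^{-1/3}
 \qquad(R_0\le R\le\eta\,n^{3/2}).
\end{equation}
With other constants, this estimate holds for all smooth metrics on $X$ and
$L$. By \eqref{eq:weak}, it gives \eqref{eq:main} at all sufficiently small
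continuity points of $F$, and hence at all sufficiently small $\lambda>0$ by
right continuity. The upper bound shows that $F(0)=0$. The lower bound then
shows that the integral \eqref{eq:detclass} diverges, since
$\int^\infty R^{-1/3}\,dR=\infty$.
\end{proof}

Let $\det'\Box_n$ be the zeta-regularized product of the nonzero eigenvalues of
$\Box_n$.

\begin{proposition}\label{prop:det}
For any fixed smooth metrics on $X$ and $L$ and all sufficiently large $n$,
\[
 \log{\det}'\,\Box_n\le-c\,d_n\log d_n .
\]
\end{proposition}

\begin{proof}
The small time expansion of the heat kernel is uniform over the coverings of
$X$, and $h^0(X_n,L)\le Cd_n$. The Mellin transform formula for the zeta function
therefore gives
\[
 -\log{\det}'\,\Box_n
 =\sum_{\lambda>0}\int_1^\infty\exp(-\tau\lambda)\,\frac{d\tau}\tau+O(d_n),
\]
where the sum runs over the nonzero eigenvalues. For $\lambda\le1$ the integral
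is at least $\exp(-1)\log(1/\lambda)$. Hence
\[
 -\frac1{d_n}\log{\det}'\,\Box_n
 \ge c\int_0^\infty\bigl(F_n(\exp(-R))-F_n(0)\bigr)\,dR-C .
\]
After decreasing $\eta$, estimates \eqref{eq:kernel} and \eqref{eq:finite} show
that the integrand is at least $cR^{-1/3}$ on $[R_0,\eta n^{3/2}]$. The integral
is thus at least $cn$ for large $n$. Finally, $\log d_n\le Cn$ by
\eqref{eq:degree}.
\end{proof}

\section{Benjamini--Schramm limits}\label{sec:BS}

For finite $n$, let $\Xi$ be a group of characters of $M_n$ that contains
$\delta$. It defines a connected covering $Y\to T_n$ lying between $X_n$ and
$T_n$. This covering maps to $X'$, and $Y\to X$ is unramified. We have
\begin{equation}\label{eq:intermediate}
 \deg(Y/X)=n|\Xi|,\qquad h^0(Y,L)=\sum_{\omega\in\Xi}h^0(T_n,L_\omega).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first construct a periodic covering and then modify its finite quotients.

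\step{1}{Construct the limit}
Exactly one nontrivial character of $M_1$ becomes trivial on $M_\infty$, namely
that of the double covering $T_2\to T$. It is different from $\delta$. Choose a
subgroup $\Theta$ of index two in the character group of $M_1$ that contains
$\delta$ and omits this character. Then $\Theta$ injects into the character
group of $M_\infty$, and even into that of a single annulus with its branch
points removed. Its image equals the image of the whole character group of
$M_1$, so it is invariant under the deck group of $\C^*\to\PP^1$.

Let $\widehat X\to\C^*$ be the branched covering with character group $\Theta$.
It is Galois over $\PP^1$, with virtually cyclic group, and it is unramified and
Galois over $X$. If $Z\to T$ is the covering defined by $\Theta$, then
$\widehat X=Z\times_T\C^*$ is an infinite cyclic covering of $Z$.

For $\omega\in\Theta$, let $k_\omega$ be the degree of $L_\omega$ on $T$. By the
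Fourier transform on $\Z$, the von Neumann dimension over $\Z$ of the space of
$L^2$ holomorphic sections on $\widehat X$ is the average of
$h^0(Z,L\otimes\chi)$ over the unitary characters $\chi$ of $\Z$. Distinct
$\chi$ give distinct line bundles of degree zero on $T$. Hence
$h^0(T,L_\omega\otimes\chi)=k_\omega^+$ for all but at most one $\chi$. Since
$\deg(Z/X)=|\Theta|$, we find
\begin{equation}\label{eq:L2}
 h^0_{(2)}(\widehat X,L)=\frac1{|\Theta|}\sum_{\omega\in\Theta}k_\omega^+ .
\end{equation}
As $\omega$ ranges over $\Theta$, the vector $(\omega(\gamma_b))_{b\in B}$ is
uniformly distributed over the sign vectors with product one. Since $|B|\ge4$,
formulas \eqref{eq:xi} and \eqref{eq:RR} show that the $k_\omega$ have mean zero
and are not all equal. Thus \eqref{eq:L2} is positive.

\step{2}{Divide the characters into two classes}
Four characters of $M_1$ are trivial on all the $\gamma_b$. Hence $\Theta$
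contains a nontrivial one, say $\theta$, and $\theta\ne\delta$. Choose a
homomorphism $\tau:\Theta\to\Z/2$ with $\tau(\delta)=0$ and $\tau(\theta)=1$.
Multiplication by $\theta$ interchanges the two fibers of $\tau$ and preserves
$k_\omega$. Each fiber therefore contributes one half of the sum in
\eqref{eq:L2}.

\step{3}{Change the covering over two annuli}
For large $n$, choose an integer $r=r(n)$ with $3\le r\le n/2$ and $r/n\to1-x$.
Consider the regions
\[
 \Omega_1=A_1\cup\dots\cup A_{r-2},\qquad \Omega_2=A_r\cup\dots\cup A_{n-1}
\]
of $T_n$. There is a character $\vartheta$ of $M_n$ that agrees with $\delta$ on
loops in $\Omega_1$ and is trivial on loops in $\Omega_2$. Indeed, the homology
of $(A_0\cup\dots\cup A_{r-1})\setminus B_n$ has a basis consisting of $E_1$ and
the loops $\gamma_b$. Put $\vartheta=\delta$ on $E_1$ and on the $\gamma_b$ with
$b\in\Omega_1$. Choose the values on the loops in $A_0$ and $A_{r-1}$ so that
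$\vartheta(E_0)=\vartheta(E_r)=1$. The corresponding double covering is trivial
over both boundary circles, and we extend it trivially over $\Omega_2$.

Pull the characters in $\Theta$ back to $M_n$ and put
\[
 \Xi_n=\{\omega\,\vartheta^{\tau(\omega)}:\omega\in\Theta\}.
\]
This group contains $\delta$, and restriction to $\Omega_2$ shows that its order
is $|\Theta|$. Let $Y_n\to X$ be the associated covering.

\step{4}{Identify the local limit}
On $\Omega_2$ the group $\Xi_n$ restricts to $\Theta$. On $\Omega_1$ it
restricts to $\{\omega\delta^{\tau(\omega)}:\omega\in\Theta\}$, which is again
$\Theta$, because $\tau(\delta)=0$. Thus $Y_n$ and $\widehat X$ restrict to
isomorphic connected Galois coverings of each $\Omega_i$. Two maps from such a
covering to $X'$ over $T$ differ by a deck transformation, so the isomorphisms
can be chosen over $X$.

Fix a loop in $X$. Each of its lifts to $Y_n$ projects to a path in $T_n$ that
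meets a bounded number of annuli. With a number of exceptions that is bounded
independently of $n$, these lifts stay over $\Omega_1$ or over $\Omega_2$. Such
a lift is closed exactly when the lifts to $\widehat X$ are closed. Hence $Y_n$
converges to $\widehat X$ in the sense of Benjamini and Schramm.

\step{5}{Count the sections}
If $\tau(\omega)=0$, the line bundle on $T_n$ attached to
$\omega\vartheta^{\tau(\omega)}$ has degree $nk_\omega$. Multiplying a character
by $\delta$ replaces every $\eps_b$ by $1-\eps_b$. By \eqref{eq:xi}, it changes
the sign of $\xi_j$. So if $\tau(\omega)=1$, the degree is
$(n-2r)k_\omega+O(1)$. Now \eqref{eq:RR}, \eqref{eq:intermediate} and Step~2
give
\[
 \frac{h^0(Y_n,L)}{\deg(Y_n/X)}
 =\Bigl(\frac12+\frac{n-2r}{2n}\Bigr)h^0_{(2)}(\widehat X,L)+O(1/n).
\]
The factor in parentheses tends to $x$.
\end{proof}

\section{Hodge numbers of non-K\"ahler threefolds}\label{sec:threefold}

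\begin{proof}[Proof of Theorem~\ref{thm:C}]
We keep $X$ and $L$ as above.

\step{1}{Construct the threefold}
Choose a line bundle $N_0$ of large degree on $X$, with two sections that have
no common zero, and put $P=N_0^2\otimes L^{-1}$. A section of $P^2$ with simple
zeros defines a ramified double covering $\varphi:\Sigma\to X$ with
\[
 \varphi_*\OO_\Sigma=\OO_X\oplus P^{-1},\qquad
 K_\Sigma=\varphi^*(K_X\otimes P)=\varphi^*(L\otimes N_0^2).
\]
Put $N=\varphi^*N_0$, and let $s_1,s_2$ be the pullbacks of the two sections.
Following Blanchard \cite{Blanchard}, consider the holomorphic sections
\[
 (s_1,s_2),\qquad(is_1,-is_2),\qquad(-s_2,s_1),\qquad(is_2,is_1)
\]
of $N\oplus N$. A nontrivial real linear combination of them is the image of
$(s_1,s_2)$ under an invertible matrix
$\left(\begin{smallmatrix}\alpha&-\bar\beta\\ \beta&\bar\alpha\end{smallmatrix}\right)$.
They therefore generate a lattice in every fiber. The quotient
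$V=(N\oplus N)/\Z^4$ is a compact complex threefold, with a holomorphic
submersion $\pi:V\to\Sigma$ whose fibers are tori. With $p=\varphi\circ\pi$, we
have
\[
 K_V\simeq\pi^*(K_\Sigma\otimes N^{-2})\simeq p^*L .
\]
The fibers of $\pi$ are connected, and $\varphi$ is a ramified covering of
degree two. Hence $p$ is surjective on fundamental groups, and connected
coverings of $X$ pull back to connected coverings of $V$.

\step{2}{Compare the Hodge numbers}
We have $p_*K_V=L\oplus(L\otimes P^{-1})$, and the second summand has negative
degree. For every finite unramified covering $Y\to X$, it follows that
\[
 h^{3,0}(V\times_XY)=h^0(Y,L).
\]
Interleave the sequences of Theorem~\ref{thm:B} for $x=1/2$ and $x=1$, and pull
them back to $V$. The resulting coverings converge to $V\times_X\widehat X$, and
their normalized Hodge numbers have two distinct limit points. This proves (2).

\step{3}{Compare the spectral density functions}
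The compact group $H=(\R/\Z)^4\times\Z/2$ acts holomorphically on $V$, by real
translations along the four sections and by the involution of $\varphi$. Its
orbits are the fibers of $p$, so it acts naturally on $p^*L$. Give $V$ an
$H$-invariant Hermitian metric and $p^*L\simeq K_V$ the pullback metric. These
choices do not affect determinant class.

On $\widetilde V=V\times_X\widetilde X$, the actions of $H$ and $\Gamma$ commute
with each other and with the Laplacian on sections of $p^*L$. Let $F_V$ be its
spectral density function, and let $F_V^H$ be that of its restriction to the
$H$-invariant sections. Then
\begin{equation}\label{eq:summand}
 F_V(\lambda)-F_V(0)\ge F^H_V(\lambda)-F^H_V(0).
\end{equation}
For a smooth section $s$ of $L$ on $\widetilde X$, we have
\begin{equation}\label{eq:pullback}
 \|s\|\le C\|p^*s\|,\qquad \|\db\,p^*s\|\le C\|\db s\| .
\end{equation}
Indeed, $\pi$ is a proper submersion, the differential of $\varphi$ is bounded,
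and the $L^2$ norm of a one-form on a curve is conformally invariant.

An invariant holomorphic section is the pullback of a holomorphic section on
$\widetilde X$. The first inequality in \eqref{eq:pullback} and the equality
$F(0)=0$ therefore give $F_V^H(0)=0$. For $\lambda\le1$, the local elliptic
estimates show that $p^*$ is bounded on the image of
$\mathbf 1_{[0,\lambda]}(\Box)$. By \eqref{eq:pullback}, it maps this space
isomorphically onto a closed $\Gamma$-invariant space of $H$-invariant sections
whose Rayleigh quotients are at most $C\lambda$. The min--max principle gives
$F_V^H(C\lambda)\ge F(\lambda)$. Hence \eqref{eq:summand} and
Theorem~\ref{thm:A} yield
\[
 F_V(\lambda)-F_V(0)\ge c\,|\log\lambda|^{-1/3}
\]
for all sufficiently small $\lambda>0$. This proves (1).
\end{proof}

\end{document}
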